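\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Contradictory predictions over time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ experts keep receiving private information about an event $A$ and, in each round $t$, announce their forecasts
$$X_j^t=\PP(A|\mathcal{G}_j^t),\qquad j=1,2,\ldots,n.$$
For $n\ge 4$ and $\delta\in(\frac12,1)$ we establish the sharp maximal inequality
$$\PP\Big(\max_{i,j}|X_i^t-X_j^t|\ge\delta\ \mbox{ for some }t\Big)\le \frac{n(1-\delta)}{2-\delta}\wedge 1.$$
The constant is the one found by Burdzy and Pal, and by Cichomski and Os\k{e}kowski, for a single round. For $\delta\ge(\sqrt{17}-1)/4$, the number $n(1-\delta)/(2-\delta)$ bounds even the expected number of all contradictory rounds. For $n=2,3$ we find exactly when the maximal inequality holds, and for $n=2$ we compute the optimal constant for every $\delta$. If the experts do not hear each other, the optimal constant is $\frac{n(1-\delta)}{\delta}\wedge1$. The proofs combine duality with dynamic programming over the supporting lines of a Bellman function.
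\end{abstract}

\section{Introduction}

Fix an integer $n\ge2$. In the terminology of \cite{DDM}, random variables $X_1,\ldots,X_n$ are coherent if $X_j=\PP(A|\mathcal{G}_j)$ for one event $A$ and some $\sigma$-fields $\mathcal{G}_1,\ldots,\mathcal{G}_n$. They model the forecasts of $n$ experts who have a common prior but consult different sources. The central result on the possible disagreement of such forecasts is due to K.~Burdzy and S.~Pal \cite{BPal} for $n=2$, and to S.~Cichomski and A.~Os\k{e}kowski \cite{CO} in general.

\begin{thm}\label{static}
If $\delta\in(\frac12,1)$, then the supremum of $\PP(\max_{i,j}|X_i-X_j|\ge\delta)$ over all coherent vectors equals $\frac{n(1-\delta)}{2-\delta}\wedge1$.
\end{thm}

This statement, like the related bounds of \cite{ABS, BPit, Kr}, concerns a single moment. Forecasters, however, work for a long time: new evidence reaches them and they read each other's reports. The literature on such exchanges, which grew out of Aumann's theorem \cite{Au}, shows that the opinions merge in the end \cite{DM, GP, Ni, PST} and estimates the time this takes \cite{Aa}. We ask how likely it is that the experts contradict each other \emph{at some point} along the way. We are not aware of any earlier sharp bound for this probability.

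A \emph{debate} consists of an event $A$ and $n$ filtrations $(\mathcal{G}_j^t)_{t=1,2,\ldots}$ such that the forecasts $X_j^t=\PP(A|\mathcal{G}_j^t)$ satisfy
\begin{equation}\label{hear}
X_i^s\ \mbox{ is $\mathcal{G}_j^t$-measurable}\qquad\mbox{for all $i,j$ and all $s<t$.}
\end{equation}
Nothing else is assumed. The private signals may be arbitrarily dependent, and any additional communication is allowed. Given $\delta$, a vector $(x_1,\ldots,x_n)\in[0,1]^n$ is called \emph{contradictory} if $\max_{i,j}|x_i-x_j|\ge\delta$. Let $N$ be the number of rounds $t$ in which $(X_1^t,\ldots,X_n^t)$ is contradictory, and put
$$K_n(\delta)=\sup\PP(N\ge1),$$
the supremum being taken over all debates. Our first result says that, as a rule, infinitely many rounds carry no more risk than one.

\begin{thm}\label{main}
Let $\delta\in(\frac12,1)$. The equality
\begin{equation}\label{eqmain}
K_n(\delta)=\frac{n(1-\delta)}{2-\delta}\wedge1
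\end{equation}
holds if $n\ge4$, if $n=3$ and $\delta\ge\frac{7-\sqrt{33}}{2}=0.627\ldots$, and if $n=2$ and $\delta\ge\frac23$. In all other cases the left-hand side is strictly bigger.
\end{thm}

For two experts we solve the problem in the exceptional range as well. Let $\delta\in(\frac12,\frac23]$. For $0<z\le1-\frac\delta2$, set
$$\eta(z)=\frac{(1-z)(z-\delta)_+^2}{4\delta+(z-\delta)_+^2},\qquad G(z)=\delta\exp\Big(\int_\delta^z\frac{ds}{\delta-\eta(s)}\Big),$$
and for $z\ge\delta$ write $r(z)=\frac{2z}{\delta}-1$ and $\zeta(z)=1-\frac{z}{r(z)}$. Define
\begin{equation}\label{defF}
F(z)=\begin{cases}z&\mbox{if }0<z\le\delta,\\ \max\big\{G(z),\,r(z)F(\zeta(z))\big\}&\mbox{if }\delta<z\le1-\frac\delta2.\end{cases}
\end{equation}
This recursion terminates, because in its second line $\zeta(z)>1-\delta$ and
\begin{equation}\label{drop}
z-\zeta(z)=\frac{\delta-2z(1-z)}{2z-\delta}\ge\delta-\frac12.
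\end{equation}

\begin{thm}\label{two}
For every $\delta\in(\frac12,\frac23]$ we have
\begin{equation}\label{eqtwo}
K_2(\delta)=1-\frac{\delta}{2F(1-\delta/2)}.
\end{equation}
In particular, if $\delta=\big(2\cos^2\frac{\pi}{4m+2}\big)^{-1}$ for a positive integer $m$, then $K_2(\delta)=1-\sin\frac{\pi}{4m+2}$.
\end{thm}

Hence $K_2(\delta)\to1$ as $\delta\downarrow\frac12$. The Burdzy--Pal constant jumps from $\frac23$ to $1$ at this point (see \cite{BPit}), and the jump disappears once time is allowed. The only case in which we do not find the value of $K_n(\delta)$ is $n=3$, $\frac12<\delta<\frac{7-\sqrt{33}}2$.

For larger thresholds much more is true: the one-round constant controls the total number of contradictions.

\begin{thm}\label{count}
Consider any debate of $n\ge2$ experts, and let $p=\PP(A)$.

(i) If $\frac{\sqrt{17}-1}{4}\le\delta<1$, then $\EE N\le\frac{n(1-\delta)}{2-\delta}$.

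(ii) For every $\delta\in(0,1)$ we have $\EE N\le\frac{np(1-p)}{2\delta^2}$. Equality is attained by some debate if $1/\delta$ and $p/\delta$ are integers.
\end{thm}

By Theorem \ref{static}, part (i) is sharp whenever its right-hand side is at most $1$. Part (ii), which is needed for (i), is a sharp $n$-expert counterpart of Aaronson's bound \cite{Aa} on the duration of disagreement. It follows by joining his martingale argument with a conditional form of the polarization inequality of Arieli and Babichenko \cite{AB}.

These statements should be contrasted with the case of experts who work in isolation.

\begin{thm}\label{deaf}
Let $\delta\in(\frac12,1)$. If the condition \eqref{hear} is dropped, then $\sup\PP(N\ge1)=\frac{n(1-\delta)}{\delta}\wedge1$.
\end{thm}

For example, two isolated experts can differ by $\frac23$ at some moment with probability arbitrarily close to $1$. If they hear each other, this probability is at most $\frac12$.

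Our upper bounds start from a known idea: coherence can be tested by offering each expert a bet which he regards as fair. See \cite{ABST} for this principle and \cite{ABS, Kr} for its use in one-round extremal problems. In a debate, the averaged payoff of such bets is an affine function of the next public belief, and it must serve as the starting point of the next round. So we need a whole family of lines which reproduces itself. Section 2 develops this method, proves Theorem \ref{main} and reduces Theorem \ref{two} to a single lemma. That lemma is established in Section 3. The last section is devoted to Theorems \ref{count} and \ref{deaf}.

\section{The Bellman function and basic reductions}

Unless stated otherwise, $\delta\in(\frac12,1)$ is fixed and
$$u=1-\delta,\qquad z_*=\frac{1+u}{n}.$$
A contradictory vector has a coordinate in $[0,u]$ and a coordinate in $[\delta,1]$. Given a debate, let $\mathcal{P}_t=\sigma(X_j^s:\,s\le t,\ j\le n)$ and $Z_t=\PP(A|\mathcal{P}_t)$, so that $Z_0=\PP(A)$. Denote by $C_t$ the event that round $t$ is contradictory. The Bellman function of our problem is
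$$B(p)=\inf\big\{\PP(N=0):\ \mbox{debates with }\PP(A)=p\big\},\qquad p\in[0,1].$$
Passing to $A^c$, we see that $B(p)=B(1-p)$.

By a \emph{line} we mean an affine function on $[0,1]$, and inequalities between functions are understood on this interval. The \emph{reflection} of a line $S$ is $y\mapsto S(1-y)$. A \emph{pencil} over $S$ is a family of lines
$$S_x(y)=S(y)+\gamma(x)(y-x),\qquad x\in[0,1],$$
where $\gamma$ is a bounded Borel function. Thus $S_x$ is obtained by turning $S$ about the point $(x,S(x))$.

\begin{lemma}\label{fair}
For any debate, any pencil over $S$ and all $j,t$, we have $\EE\big(S_{X_j^t}(Z_t)\,|\,\mathcal{P}_{t-1}\big)=S(Z_{t-1})$.
\end{lemma}

\begin{proof}
The variable $X=X_j^t$ is $\mathcal{P}_t$-measurable, and $\mathcal{P}_{t-1}\subset\mathcal{G}_j^t$ by \eqref{hear}. Hence
$$\EE(\gamma(X)Z_t|\mathcal{P}_{t-1})=\EE(\gamma(X)\one_A|\mathcal{P}_{t-1})=\EE(\gamma(X)X|\mathcal{P}_{t-1}).$$
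Since $(S(Z_t))$ is a martingale, the claim follows.
\end{proof}

Here is our tool for bounding $B$ from below.

\begin{prop}\label{verify}
Let $\mathcal{S}$ be a nonempty family of lines whose pointwise supremum $U$ satisfies $U\le1$. Assume that over each $S\in\mathcal{S}$ there is a pencil such that
\begin{enumerate}
\item[(a)] $S_x\le U$ for all $x\in[0,1]$,
\item[(b)] $S_{x_1}+\ldots+S_{x_n}\le0$ for every contradictory vector $(x_1,\ldots,x_n)$.
\end{enumerate}
Then $B\ge U$.
\end{prop}

\begin{proof}
By (a) and (b), we have $\frac1n\sum_jS_{X_j^t}(Z_t)\le U(Z_t)\one_{C_t^c}$. Apply Lemma \ref{fair} and take the supremum over a countable dense subfamily of $\mathcal{S}$. This gives
$$U(Z_{t-1})\le\EE\big(U(Z_t)\one_{C_t^c}\,|\,\mathcal{P}_{t-1}\big).$$
So $U(Z_t)\one_{C_1^c\cap\ldots\cap C_t^c}$ is a submartingale, and $U(Z_0)\le\PP(C_1^c\cap\ldots\cap C_t^c)$. Now let $t\to\infty$.
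\end{proof}

Bounds in the other direction come from examples. A \emph{scheme} is a finite collection of atoms, each having a weight and a conditional probability of $A$ (its \emph{posterior}), together with a partition of this collection for each expert. The probabilities of the atoms are proportional to the weights. An expert's forecast is the conditional probability of $A$ given his partition. When we describe a scheme by listing the forecasts, the partitions are their level sets.

\begin{lemma}\label{splice}
Consider a scheme with $\PP(A)=p$. Let $Z$ be the posterior of the random atom and let $C$ be the event that the forecasts are contradictory. Then $B(p)\le\EE B(Z)\one_{C^c}$. Consequently, $B$ is convex and $K_n(\delta)=1-B(\frac12)$.
\end{lemma}

\begin{proof}
For each atom, choose a nearly optimal debate whose prior is the posterior of that atom. Form the disjoint union of these probability spaces, weighted by the probabilities of the atoms. In the first round give the experts their partitions. Afterwards tell everybody the atom and run the corresponding debate. This proves the inequality. For two atoms which all the experts can tell apart, it expresses the convexity of $B$. A convex symmetric function is minimal at $\frac12$.
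\end{proof}

It is convenient to describe $B$ by means of the lines lying below it. Put
$$\Phi(z)=\sup_{0\le p<z}\frac{z-p}{B(p)}\in[z,\infty],\qquad z\in(0,1).$$

\begin{prop}\label{first}
If $z_*>u$, then $B(\frac12)\le(z_*-u)/\Phi(z_*)$.
\end{prop}

\begin{proof}
We must show that
\begin{equation}\label{firststep}
B\big(\tfrac12\big)\le\frac{z_*-u}{z_*-p}\,B(p),\qquad0\le p<z_*.
\end{equation}
For $p\ge u$ this is clear, since $B(\frac12)\le B(p)$. For $p<u$ we modify the extremal example of \cite{CO}. Let $a=u-p$ and $b=z_*-u$. For each ordered pair $i\ne j$, take an atom of weight $a/(n(n-1))$ and posterior $1$, on which expert $i$ says $u$, expert $j$ says $1$ and the others say $\delta$. Add an atom of weight $b$ and posterior $p$ on which everybody says $u$. Finally, add a mirror copy of each atom, with every forecast and posterior $x$ replaced by $1-x$.

A given expert says $u$ on a set of weight $a(n-1)/n+b$, in which $A$ has weight $a/n+bp$. The ratio is indeed $u$, because $b=(1-(n-1)u)/n$. The forecast $\delta$ is correct by symmetry, and the forecasts $0,1$ are obviously correct. We have $\PP(A)=\frac12$, and Lemma \ref{splice} yields $B(\frac12)\le\frac{b}{a+b}B(p)$. This is \eqref{firststep}.
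\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The right-hand side of \eqref{eqmain} is $(u/z_*)\wedge1$, and it is a lower bound for $K_n(\delta)$ by Theorem \ref{static}. So we may assume that $u<z_*$, that is, $(n-1)u<1$. For $n\le3$ this is automatic. Define $q$ by
$$\frac1q=1+\frac{(n-1)u}{\delta}.$$
We will prove that \eqref{eqmain} holds if and only if $z_*\le q$, or equivalently
$$(1+u)\big(1+(n-2)u\big)\le n(1-u).$$
For $n=2,3$ this is the condition in the statement. For $n\ge4$ it always holds: the left-hand side is at most $(1+u)(2-u)\le\frac94$, while the right-hand side is at least $\frac83$.

\smallskip
\emph{Sufficiency.} Let $z_*\le q$. We use Proposition \ref{verify} with three lines: the constant $\beta=1-u/z_*$, the line $1-y/q$ and its reflection.

Over the constant $\beta$, take $\gamma=(\one_{[\delta,1]}-\one_{[0,u]})/z_*$. For $x\le u$ we get
$$S_x(y)=1-\frac{y+u-x}{z_*}\le1-\frac{y}{z_*}\le1-\frac yq.$$
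The case $x\ge\delta$ is symmetric, so (a) holds. If $l$ and $h$ are the smallest and the largest coordinates of a contradictory vector, then $S_l+S_h=2\beta-(h-l)/z_*$. Bounding the remaining terms by $1$, we obtain
\begin{equation}\label{short}
S_{x_1}+\ldots+S_{x_n}\le2\beta-\frac{\delta}{z_*}+n-2=n-\frac{1+u}{z_*}=0.
\end{equation}

Over $S(y)=1-y/q$, take $\gamma=\frac n\delta\one_{[\delta,1]}$. Then $S_x=S$ for $x<\delta$ and $S_x\le S_\delta$ for $x\ge\delta$. Moreover,
$$S(0)=1,\qquad S(1)=-\frac{(n-1)u}{\delta},\qquad S_\delta(0)=1-n,\qquad S_\delta(1)=\frac u\delta.$$
Comparing the endpoints, we see that $S_\delta$ lies below the reflection of $S$, which gives (a). Now take a contradictory vector. At $y=0$, one term of the sum in (b) is at most $1-n$ and the others are at most $1$. At $y=1$, one term equals $-(n-1)u/\delta$ and the others are at most $u/\delta$. So (b) holds. The reflection of $S$ is handled symmetrically. We conclude that $B\ge\beta$, which is \eqref{eqmain}.

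\smallskip
\emph{Necessity.} Let $z_*>q$. Pick $l\in(0,u)$, put $h=l+\delta$ and consider the following atoms:

\smallskip
$\cdot$ for each $i$, an atom of weight $1$ and posterior $1$, on which $i$ says $l$ and the others say $h$;

$\cdot$ for each $i$, an atom of weight $(n-1)(1-h)/h$ and posterior $0$, on which $i$ says $h$ and the others say $0$;

$\cdot$ an atom of weight $(1-l)/l$ and posterior $0$, on which everybody says $l$.

\smallskip\noindent
These forecasts are the correct conditional probabilities, and only the last atom is not contradictory. So, with $p=\PP(A)$ and $l$ small enough,
$$B(p)\le1-p\Big(1+\frac{(n-1)(1-h)}{h}\Big)<1-\frac{p}{z_*}.$$
Hence $p<z_*$ and $\Phi(z_*)>z_*$. Proposition \ref{first} now gives $K_n(\delta)>u/z_*$.
\end{proof}

Observe that \eqref{short} and the bound $S_x\le1$ do not use the assumption $z_*\le q$. Together with Lemma \ref{fair} for $t=1$, they give a proof of the upper bound in Theorem \ref{static} which takes only a few lines.

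The remaining case of two experts rests on the following statement, which will be proved in Section 3.

\begin{lemma}\label{centre}
Let $n=2$ and $\delta\in(\frac12,\frac23]$, so that $z_*=1-\frac\delta2\ge\delta$. Then

(i) $F(z)=r(z)F(\zeta(z))$ whenever $z\in(\delta,z_*]$ and $\zeta(z)\ge\delta$;

(ii) $B\ge\delta/(2F(z_*))$;

(iii) $\Phi\ge F$ on $(0,z_*]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{two}]
Since $z_*-u=\delta/2$, the formula \eqref{eqtwo} follows from (ii), (iii) and Proposition \ref{first}.

Now let $\psi=\pi/(4m+2)$, $\delta=(2\cos^2\psi)^{-1}$ and $a_i=\sin((2i+1)\psi)$. Then $a_{i+1}+2a_i+a_{i-1}=2a_i/\delta$ and $a_{-1}=-a_0$. Therefore the numbers $z_i=a_i/(a_i+a_{i-1})$ satisfy
$$z_1=z_*,\qquad r(z_i)=\frac{a_{i+1}+a_i}{a_i+a_{i-1}},\qquad\zeta(z_i)=z_{i+1}\qquad(1\le i\le m).$$
We have $a_{i+1}>a_{i-1}$ for $i<m$, and $a_{m+1}=a_{m-1}$. So $z_i>\delta$ for $i<m$, and $z_m=\delta$. By (i),
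$$F(z_*)=z_m\prod_{i=1}^{m-1}r(z_i)=\frac{a_m}{a_1+a_0}=\frac{\delta}{2\sin\psi}.\qedhere$$
\end{proof}

\section{Proof of Lemma \ref{centre}}

In this section $n=2$ and $\delta\in(\frac12,\frac23]$. With each $z\in[\delta,z_*]$ we associate the numbers
$$d=z-\delta,\qquad e=\frac{d^2}{4\delta},\qquad\lambda(z)=d+\eta(z).$$
Directly from the definitions,
\begin{equation}\label{ident}
\eta(z)=\frac{e(1-z)}{1+e},\qquad\lambda(z)+\delta=\frac{z+e}{1+e},\qquad z-\lambda(z)=\delta-\eta(z).
\end{equation}
Since $d\le1-\frac32\delta\le\frac u2<\frac14$, we also have
\begin{equation}\label{crude}
0\le\eta(z)\le\frac d2\wedge\frac\delta5,\qquad\lambda(z)\le u-\frac d2,\qquad1\le r(z)\le2.
\end{equation}

\begin{prop}\label{mono}
The ratio $F/G$ is nondecreasing on $(0,z_*]$, and Lemma \ref{centre} (i) holds.
\end{prop}

\begin{proof}
On $(0,\delta]$ the ratio equals $\frac z\delta\exp(1-\frac z\delta)$, which increases to $1$. For $z>\delta$ we have
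\begin{equation}\label{ratio}
\frac{F(z)}{G(z)}=\max\Big\{1,\ \rho(z)\frac{F(\zeta(z))}{G(\zeta(z))}\Big\},\qquad\mbox{where}\quad\rho(z)=\frac{r(z)G(\zeta(z))}{G(z)}.
\end{equation}
Since $\zeta'=r^{-2}$ and $1\le\delta G'/G\le\frac54$, we get $\delta(\log\rho)'\ge\frac2r+\frac1{r^2}-\frac54\ge0$. So both $\rho$ and $\zeta$ are nondecreasing. By \eqref{drop} and \eqref{ratio}, monotonicity of $F/G$ extends from $(0,\delta]$ to $(0,z_*]$ in steps of length $\delta-\frac12$.

Suppose that $\zeta(z)\ge\delta$. As $\zeta(\delta)=u<\delta$, there is $s\in(\delta,z]$ with $\zeta(s)=\delta$. Using $s-\delta=\delta(r(s)-1)/2$ and $r(s)\in[1,2]$, we obtain
$$\log\rho(z)\ge\log\rho(s)\ge\log r(s)-\tfrac58(r(s)-1)\ge0.$$
Moreover $F(\zeta(z))\ge G(\zeta(z))$, so the maximum in \eqref{ratio} is attained by the second term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{centre} (ii)]
Let $\mathcal{S}$ consist of the lines $(z-y)/F(z)$ for $z\in[\delta,z_*]$, their reflections, and the constant $\beta=\delta/(2F(z_*))$. For $z\ge\delta$ we have $F(z)\ge G(z)\ge z$, so the supremum $U$ of $\mathcal{S}$ satisfies $0<\beta\le U\le1$. Since $1-y/z\le1-y/\delta$ for $z<\delta$, it follows that
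\begin{equation}\label{below}
c(z-y)\le U(y)=U(1-y)\qquad\mbox{whenever }0<z\le z_*\mbox{ and }0\le c\le1/F(z).
\end{equation}
It suffices to construct the pencils required in Proposition \ref{verify}.

Over the constant $\beta$, take $\gamma=\frac{2\beta}{\delta}(\one_{[\delta,1]}-\one_{[0,u]})$. For $x\le u$ we have $S_x(y)\le(z_*-y)/F(z_*)$, and for $h-l\ge\delta$ we have $S_l+S_h=2\beta(1-(h-l)/\delta)\le0$. This gives (a) and (b).

By symmetry, only the decreasing lines remain. Fix $z\in[\delta,z_*]$ and write $\lambda=\lambda(z)$. We will build a pencil over $S(y)=z-y$ which satisfies (b) and $S_x\le F(z)U$. Dividing it by $F(z)$ will finish the proof.

\smallskip
\emph{Step 1. The construction.} For $x\in(u,\delta)$, let $S_x=S$. For $l\in[0,u]$, put $h=l+\delta$ and
$$b(l)=\begin{cases}z+2l(d-l)/\delta&\mbox{if }l\le d/2,\\ z+2e&\mbox{if }l\ge d/2.\end{cases}$$
The function $b$ is nondecreasing, and $b(l)\ge z+2l(d-l)/\delta$ for all $l$. Let $S_h$ be the line with $S_h(h)=z-h$ and $S_h(0)=-b(l)$. Using \eqref{ident}, we compute
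\begin{equation}\label{atone}
S(1)+S_h(1)=\frac{z+b(l)}{h}+z-b(l)-2=\begin{cases}2(1-l)(d-l)/\delta&\mbox{if }l\le d/2,\\ 2(1+e)(\lambda-l)/h&\mbox{if }l\ge d/2.\end{cases}
\end{equation}
Finally, set
$$g=g(l)=\frac{(S(1)+S_h(1))_+}{1-l},\qquad S_l(y)=S(y)-g\cdot(y-l).$$

\smallskip
\emph{Step 2. The condition (b).} By the monotonicity of $b$ and by \eqref{atone}, both $S_h(0)$ and $S_h(1)$ are nonincreasing in $h$. Hence so is the whole line $S_h$, and it is enough to check that
\begin{equation}\label{pair}
S_l+S_h\le0\qquad\mbox{for }h=l+\delta.
\end{equation}
If $g=0$, the sum is nonpositive at $y=1$ and equals $z-b(l)\le0$ at $y=0$. If $g>0$, the sum vanishes at $y=1$, and at the point $y=l<1$ it equals
$$\frac{\delta z+2l(d-l)-\delta b(l)}{h}\le0.$$
In both cases \eqref{pair} follows.

\smallskip
\emph{Step 3. The majorization for high forecasts.} For $h\ge\delta$ we have
$$S_h(y)\le S_\delta(y)=r(z)\big(\zeta(z)-(1-y)\big).$$
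By \eqref{defF}, $r(z)F(\zeta(z))\le F(z)$; for $z=\delta$ this reads $u\le\delta$. So \eqref{below} gives $S_h\le F(z)U$.

\smallskip
\emph{Step 4. The majorization for low forecasts.} We may assume that $g>0$, so that $l<\lambda<z$. Then $S_l(y)=(1+g)(z'-y)$, where
$$z'=l+\frac{z-l}{1+g}\in(l,z),\qquad z-z'=g(z'-l)=\frac{g(z-l)}{1+g}.$$
In view of \eqref{below} and Proposition \ref{mono}, it suffices to prove that $(1+g)G(z')\le G(z)$, that is,
$$\log(1+g)\le\int_{z'}^z\frac{ds}{\delta-\eta(s)}.$$
The left-hand side is at most $g(1+g/2)/(1+g)$. By Jensen's inequality, the right-hand side is at least $(z-z')/(\delta-\bar\eta)$, where $\bar\eta\ge0$ is the average of $\eta$ over $[z',z]$. So we only need $(\delta-\bar\eta)(1+g/2)\le z-l$, and this will follow from
\begin{equation}\label{goal}
\frac{\delta g}{2}\le d-l+\bar\eta.
\end{equation}
If $l\le d/2$, then $\delta g/2=d-l$ by \eqref{atone}, and we are done.

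Let $d/2<l<\lambda$. The function $s\mapsto(s-\delta)_+^2/(4\delta)$ is convex and has derivative $d/(2\delta)$ at $z$. Together with $1-s\ge1-z=u-d$, this gives
$$\eta(z)-\eta(s)\le\frac{(u-d)d}{2\delta(1+e)}\,(z-s),\qquad0<s\le z.$$
Next, $S_l(h)\le z-h$ by definition and $S_l(h)\le h-z$ by \eqref{pair}. Thus $S_l(h)\le0$, which means that $z'\le h$. Consequently $z-z'\le g\delta$ and
$$\eta(z)-\bar\eta\le\frac{g}{2(1+e)}\cdot\frac{(u-d)d}{2}.$$
Since $\delta e=d^2/4$ and, by \eqref{crude}, $d/2\le l\le u-d/2$, we obtain
$$\frac{\delta g}2+\eta(z)-\bar\eta\le\frac{g}{2(1+e)}\Big[\delta+\frac d2\Big(u-\frac d2\Big)\Big]\le\frac{g}{2(1+e)}\big[\delta+l(u-l)\big]=\lambda-l.$$
The last equality follows from \eqref{atone}, because $\delta+l(u-l)=h(1-l)$. As $\lambda=d+\eta(z)$, this is \eqref{goal}.
\end{proof}

The two terms in \eqref{defF} correspond to two ways of running a round. One provokes a contradiction with a substantial probability. The other does so with an infinitesimal probability and is repeated many times.

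\begin{proof}[Proof of Lemma \ref{centre} (iii)]
By (ii), the function $B$ is bounded away from $0$. We know that $\Phi(z)\ge z$. So, by \eqref{defF} and \eqref{drop}, it is enough to show that
$$\Phi(z)\ge r(z)\Phi(\zeta(z))\qquad\mbox{and}\qquad\Phi(z)\ge G(z)\qquad\mbox{for }z\in(\delta,z_*].$$

\smallskip
\emph{The first inequality.} Take $s\in[0,\zeta(z))$ and put $v=1-s$. Then $B(v)=B(s)$ and
$$0<r(z)(\zeta(z)-s)=r(v)z-v.$$
So we must check that $\Phi(z)\ge(r(v)z-v)/B(v)$. If $v\le\delta$, then $r(v)=2v/\delta-1\le1$ and it suffices to take $p=v$ in the definition of $\Phi(z)$.

For $v>\delta$ we use the two-petal daisy of Dubins and Pitman \cite{DP}, with $A$ left undecided on its centre. Take an atom of weight $1$ and posterior $v$, with the forecasts $(\delta,\delta)$. Add two atoms of weight $v/\delta-1$ and posterior $0$, with the forecasts $(\delta,0)$ and $(0,\delta)$. The total weight is $r(v)$ and the prior is $p=v/r(v)<z$. Lemma \ref{splice} gives $B(p)\le B(v)/r(v)$. Hence $(z-p)/B(p)\ge(r(v)z-v)/B(v)$, as required.

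\smallskip
\emph{The second inequality.} Let $\lambda=\lambda(z)$ and $l\in(\lambda,u)$, and put
$$h=l+\delta,\qquad\varepsilon=\frac{l-\lambda}{h(1-l)},\qquad w=\frac{d(1-h)}{2\delta}.$$
Consider four atoms $D_0,\ldots,D_3$. The first expert has the partition $\{D_0,\,D_1\cup D_2,\,D_3\}$ and the second has $\{D_0\cup D_1,\,D_2\cup D_3\}$. The data and the resulting forecasts are as follows.
$$\begin{array}{l|cccc}
&D_0&D_1&D_2&D_3\\ \hline
\mbox{weight}&1&\varepsilon h&\varepsilon(1-h)&\varepsilon w\\
\mbox{posterior}&\lambda&1&0&\delta+d/2\\
\mbox{first forecast}&\lambda&h&h&\delta+d/2\\
\mbox{second forecast}&l&l&d/2&d/2
\end{array}$$
The atoms $D_1,D_2,D_3$ are contradictory, so Lemma \ref{splice} yields
$$B(p)\le\frac{B(\lambda)}{1+\varepsilon(1+w)},\qquad\mbox{where}\quad p=\frac{\lambda+\varepsilon\big(h+w(\delta+d/2)\big)}{1+\varepsilon(1+w)}.$$
Let $l\downarrow\lambda$. By \eqref{ident},
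$$h+w(\delta+d/2)-z(1+w)=h-z-e(1-h)\to0,$$
and therefore $p-\lambda=\varepsilon(1+w)(z-\lambda)+o(\varepsilon)$. It follows that the right derivative of $B$ satisfies
\begin{equation}\label{deriv}
B'_+(\lambda(z))\le-\frac{B(\lambda(z))}{z-\lambda(z)},\qquad z\in(\delta,z_*].
\end{equation}
The function $\lambda$ is of class $C^1$, with $\lambda(\delta)=0$ and $\lambda'=1+\eta'\ge1-\frac{e}{1+e}>0$. Since $B$ is convex, the function
$$\Psi(z)=\frac{B(\lambda(z))\,G(z)}{z-\lambda(z)}$$
is locally Lipschitz on $(\delta,z_*]$. By \eqref{ident} and \eqref{deriv}, almost everywhere
$$(\log\Psi)'\le\frac{-\lambda'+1-(1-\lambda')}{z-\lambda}=0.$$
Finally, $\limsup_{z\downarrow\delta}\Psi(z)\le1$, as $B\le1$. Thus $\Psi\le1$, which implies $\Phi(z)\ge G(z)$.
\end{proof}

\section{Proofs of Theorems \ref{count} and \ref{deaf}}

\begin{proof}[Proof of Theorem \ref{count}]
We begin with (ii), so $\delta\in(0,1)$ is arbitrary. Fix $t$ and put $\Delta=Z_t-Z_{t-1}$, $\xi_j=X_j^t-Z_{t-1}$ and $\bar\xi=\frac1n\sum_j\xi_j$. Write $\EE'$ for the conditional expectation given $\mathcal{P}_{t-1}$. As in Lemma \ref{fair}, we have $\EE'\Delta\xi_j=\EE'\xi_j^2$. Therefore
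$$0\le\EE'(\Delta-2\bar\xi)^2=\EE'\Delta^2-\frac4n\,\EE'\sum_j(\xi_j-\bar\xi)^2\le\EE'\Delta^2-\frac{2\delta^2}{n}\,\EE'\one_{C_t}.$$
In terms of $Q(y)=y(1-y)/(2\delta^2)$, this says that
\begin{equation}\label{energy}
\EE'\big(\one_{C_t}+nQ(Z_t)\big)\le nQ(Z_{t-1}).
\end{equation}
Summing over $t$, we get $\EE N\le nQ(p)$.

Suppose that $1/\delta$ and $p/\delta$ are integers. As long as the public belief $y$ is different from $0$ and $1$, use the following scheme. Two atoms of weight $1$ have posteriors $y\pm\delta$, and on them everybody says $y\pm\delta/2$. For each ordered pair $i\ne j$, there is an atom of weight $1/(n-1)$ and posterior $y$, on which $i$ says $y+\delta/2$, $j$ says $y-\delta/2$ and the others say $y$. The forecasts identify the atom, so the public belief performs a lazy symmetric random walk. Let $A$ be the event that it ends at $1$. On average the walk makes $p(1-p)/\delta^2$ moves, and each move is preceded by $n/2$ contradictory rounds. This proves (ii).

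\smallskip
We turn to (i). The assumption means that $1+u\le2\delta^2$, and it implies $u<\frac29$ and $\delta^{-2}<\frac53$. Let $\kappa=u/(1+u)$ and $W=\kappa\wedge Q$. We will find a pencil over the constant $\kappa$ such that
\begin{equation}\label{countpencil}
S_x\ge W\ \mbox{ for all }x,\qquad S_l+S_h\ge1+2W\ \mbox{ if }h-l\ge\delta.
\end{equation}
Then Lemma \ref{fair} gives $\EE'(\one_{C_t}+nW(Z_t))\le n\kappa$. By \eqref{energy}, the same expression is also at most $nQ(Z_{t-1})$, and hence at most $nW(Z_{t-1})$. Summation over $t$ yields $\EE N\le n\kappa$, which is the claim.

For $l\le u$, put $S_l(y)=\kappa+\big(\frac\kappa l\wedge3\big)(y-l)$, with the slope $3$ for $l=0$. For $h\ge\delta$, let $S_h$ be the reflection of $S_{1-h}$. For the remaining $x$, let $S_x=\kappa$. We have $S_l(0)\ge0$, and the slope of $S_l$ is at least $\kappa/u\ge1/(2\delta^2)$. This implies the first part of \eqref{countpencil}. For the second part, put $l'=1-h$, so that $l+l'\le u$. By symmetry we may assume that $l'\le l$. There are three cases.

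\smallskip
$\cdot$ If $l\le\kappa/3$, then $S_l+S_h=2\kappa+3(h-l)\ge2\kappa+1$.

\smallskip
$\cdot$ If $l'\le\kappa/3<l$, then the sum equals $\kappa+3-3l'\ge3$ at $y=0$. At $y=1$ it equals
$$\frac\kappa l+\kappa-3l'\ge\frac\kappa u+\frac{\kappa}{u^2}(u-l)+\kappa-3l'\ge1,$$
since $\kappa/u+\kappa=1$ and $\kappa/u^2\ge3$. Hence $S_l(y)+S_h(y)\ge1+2(1-y)\ge1+2Q(y)$.

\smallskip
$\cdot$ If $l'>\kappa/3$, then the sum is $\kappa\big(y/l+(1-y)/l'\big)$. Put $v=\sqrt{y(1-y)}$, so that $2Q(y)\le\frac53v^2$. For $v\le\frac14$, we use that the sum is at least
$$\frac{\kappa}{u-\kappa/3}=\frac3{2+3u}\ge\frac98\ge1+\frac53v^2.$$
For $\frac14\le v\le\frac12$, the Cauchy--Schwarz inequality bounds it from below by
$$\frac{1+2v}{1+u}\ge\frac9{11}(1+2v)\ge1+\frac56v\ge1+\frac53v^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{deaf}]
Call expert $j$ \emph{misled} if $|X_j^t-\one_A|\ge\delta$ for some $t$. A contradiction is impossible unless somebody is misled. If $\tau$ is the first time at which $X_j^t\le u$, then $\PP(A,\tau<\infty)\le u\PP(\tau<\infty)$. Hence $\PP(A,\tau<\infty)\le\frac u\delta\PP(A^c)$. Adding the symmetric estimate, we see that each expert is misled with probability at most $u/\delta$. This gives the upper bound.

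For the lower bound, let $(M_1,M_2,M_3)$ be the following martingale. The variable $M_1$ is uniform on $\{u,\delta\}$. With probability $u/\delta$ we have $M_2=1-M_1$, and otherwise $M_2$ is the endpoint of $[0,1]$ nearest to $M_1$. Finally, $M_3=\one_A$. An expert who follows $M$ is misled with conditional probability $u/\delta$, both given $A$ and given $A^c$. So we can couple $n$ copies $M^1,\ldots,M^n$, with the same event $A$, in such a way that at least one of them is misled with probability $(nu/\delta)\wedge1$. Let $J$ be the smallest index of a misled copy, and $J=1$ if there is none.

We now make expert $J$ run late without his noticing. The device is that of the electronic mail game \cite{Ru}; see \cite{JSC} for its use in the timing of games. Let $V$ be uniform on $\{1,\ldots,L\}$ and independent of the copies, and put $\sigma_j=V+\one_{\{J=j\}}$. Expert $j$ learns $\sigma_j$ at time $1$, and he learns $M^j_s$ at time $3\sigma_j+s$, $s=1,2,3$. For $2\le k\le L$ we have
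$$\PP(\sigma_j=k\,|\,M^1,\ldots,M^n)=\frac1L,$$
so the event $\{\sigma_j=k\}$ is independent of the copies. On this event, therefore, $X_j^{3k+s}=M^j_s$. If $2\le V\le L-1$, this applies to all the experts. In that case everybody else already knows $\one_A$ when expert $J$ starts to follow $M^J$. Consequently,
$$\PP(N\ge1)\ge\Big(1-\frac2L\Big)\Big(\frac{nu}\delta\wedge1\Big),$$
and we let $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa}
S.~Aaronson.
\newblock The complexity of agreement.
\newblock {\em Proceedings of the 37th ACM Symposium on Theory of Computing}, 2005.

\bibitem{AB}
I.~Arieli and Y.~Babichenko.
\newblock A population's feasible posterior beliefs.
\newblock 2022. Available at arXiv:2202.01846.

\bibitem{ABS}
I.~Arieli, Y.~Babichenko, and F.~Sandomirskiy.
\newblock Feasible conditional belief distributions.
\newblock 2023. Available at arXiv:2307.07672.

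\bibitem{ABST}
I.~Arieli, Y.~Babichenko, F.~Sandomirskiy, and O.~Tamuz.
\newblock Feasible joint posterior beliefs.
\newblock {\em Journal of Political Economy}, 129, 2021.

\bibitem{Au}
R.~J. Aumann.
\newblock Agreeing to disagree.
\newblock {\em Annals of Statistics}, 4, 1976.

\bibitem{BPal}
K.~Burdzy and S.~Pal.
\newblock Can coherent predictions be contradictory?
\newblock {\em Advances in Applied Probability}, 53, 2021.

\bibitem{BPit}
K.~Burdzy and J.~Pitman.
\newblock Bounds on the probability of radically different opinions.
\newblock {\em Electronic Communications in Probability}, 25, 2020.

\bibitem{CO}
S.~Cichomski and A.~Os\k{e}kowski.
\newblock Contradictory predictions with multiple agents.
\newblock 2022. Available at arXiv:2211.02446.

\bibitem{DDM}
A.~P. Dawid, M.~H. DeGroot, and J.~Mortera.
\newblock Coherent combination of experts' opinions.
\newblock {\em Test}, 4, 1995.

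\bibitem{DM}
A.~P. Dawid and J.~Mortera.
\newblock A note on prediction markets.
\newblock 2017. Available at arXiv:1702.02502.

\bibitem{DP}
L.~E. Dubins and J.~Pitman.
\newblock A divergent, two-parameter, bounded martingale.
\newblock {\em Proceedings of the American Mathematical Society}, 78, 1980.

\bibitem{GP}
J.~Geanakoplos and H.~Polemarchakis.
\newblock We can't disagree forever.
\newblock {\em Journal of Economic Theory}, 28, 1982.

\bibitem{JSC}
S.~K. Jakobsen, T.~B. S{\o}rensen, and V.~Conitzer.
\newblock Timeability of extensive-form games.
\newblock 2015. Available at arXiv:1502.03430.

\bibitem{Kr}
E.~Kravchenko.
\newblock Coherent distributions: Hilbert space approach and duality.
\newblock 2024. Available at arXiv:2405.04375.

\bibitem{Ni}
L.~T. Nielsen.
\newblock Common knowledge, communication, and convergence of beliefs.
\newblock {\em Mathematical Social Sciences}, 8, 1984.

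\bibitem{PST}
C.~Pawlowitsch, S.~Schrott, and D.~Toneian.
\newblock Delta-epsilon-common knowledge and quantitative agreement theorems.
\newblock 2026. Available at arXiv:2606.11902.

\bibitem{Ru}
A.~Rubinstein.
\newblock The electronic mail game: strategic behavior under ``almost common knowledge''.
\newblock {\em American Economic Review}, 79, 1989.

\end{thebibliography}

\end{document}
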